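# The numerical invariants of 2-blocks with metacyclic hyperfocal subgroups

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $B$ be a 2-block of a finite group $G$, with defect group $D$ and fusion system $\mathcal F$. Write $k^d(B)$ for the number of irreducible characters of $B$ of defect $d$. If $|D|=2^a$, the number of characters of height $h$ is $k_h(B)=k^{a-h}(B)$. We use $k^d(P)$ similarly for a group $P$, and $k^d(P\mid\theta)$ for the characters lying over $\theta$.

The hyperfocal subgroup $\operatorname{hyp}(\mathcal F)$ is generated by the groups $[R,\alpha]$, where $R\le D$ and $\alpha\in\operatorname{Aut}_{\mathcal F}(R)$ has odd order. It is trivial exactly when $B$ is nilpotent. In that case $k^d(B)=k^d(D)$ and $l(B)=1$ [BP2].

Sambale [S1] determined the invariants of $B$ for $D\cong D_{2^n}\times C_{2^m}$. For those blocks the hyperfocal subgroup is trivial or dihedral. We assume only that it is metacyclic, and place no further condition on $D$. The four-group counts as dihedral.

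**Theorem A.** *Suppose that $T=\operatorname{hyp}(\mathcal F)\ne1$ is metacyclic, and put $D_0=C_D(T/\Phi(T))$. Then $l(B)=3$ if $D=D_0$, and $l(B)=2$ otherwise. Moreover, one of the following holds.*

1. *$T$ is dihedral, and $k^d(B)=k^d(D)$ for all $d$.*
2. *$T$ is generalized quaternion or semidihedral, and for all $d$*
$$k^d(B)=k^d(D)+c\sum_V k^d\bigl(VC_D(V)\mid\theta_V\bigr).$$
*Here $V$ runs over the $D$-classes of subgroups of $T$ isomorphic to $Q_8$, and $\theta_V\in\operatorname{Irr}(V)$ has degree 2. The factor $c$ is 2 if $T\cong Q_8$ and $D=D_0$, and is 1 otherwise.*
3. *$T\cong C_{2^m}\times C_{2^m}$, and $k^d(B)=k^d(L)$ for all $d$. Here $L=(T\rtimes C_3)D$ is the model of the constrained fusion system $\mathcal F$.*

**Corollary B.** *These blocks satisfy Robinson's ordinary weight conjecture, Alperin's weight conjecture, Brauer's $k(B)$-conjecture, and the hyperfocal height zero conjecture [KLN, Conjecture 1.2].*

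**Corollary C.** *Let $D\cong D_{2^n}\times Y$, where $n\ge3$ and $Y$ is a product of cyclic 2-groups of pairwise distinct orders. Then*
$$k(B)=|Y|(2^{n-2}+3),\qquad k_0(B)=4|Y|,\qquad k_1(B)=|Y|(2^{n-2}-1),$$
*and $l(B)-1$ is the number of classes of $\mathcal F$-essential subgroups.*

For cyclic $Y$, Corollary C is the main theorem of [S1].

### Previous results

- Brauer [B2] and Olsson [O] treated defect groups of maximal class. Sambale treated their direct and central products with a cyclic group [S1], [S2, Chapter 9].
- Watanabe [W] computed $k(B)$ and $l(B)$ for cyclic hyperfocal subgroups. Hu and Zhou [HZ] did so for $T\cong C_{2^m}^2$, under centrality assumptions and, for non-controlled blocks, a bound on $|T|$. Hu, Zhang and Zhou [HZZ] study the hyperfocal subalgebra for a class of abelian hyperfocal subgroups that includes the four-group.
- Ruhstorfer's proof of the Alperin–McKay conjecture at 2 [R] determines $k_0(B)$ for every 2-block. The preprint [OA] announces the blockwise Alperin weight conjecture, which determines $l(B)$ and $k(B)$. Neither statement gives the individual numbers $k_h(B)$ for $h>0$.

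The main new result is the determination of **all character heights, and hence the ordinary weight conjecture, for every 2-block with a nonabelian metacyclic hyperfocal subgroup**. The abelian case overlaps the work above and removes the restrictions in [HZ]. We do not use [R], [OA] or the classification of finite simple groups.

We carry out the exceptional character arguments of Brauer and Olsson inside Puig's hyperfocal subalgebra. We then return to $B$ by the Clifford theory of Fan and of [KLN, §2].

## 2. Fusion

We use the standard theory in [AKO]. Let $T=\operatorname{hyp}(\mathcal F)\neq1$ be metacyclic. The normal subsystem $O^2(\mathcal F)$ is saturated on $T$ and has hyperfocal subgroup $T$. By the classification of fusion systems on metacyclic 2-groups ([CG]; see also [S2, Chapter 8]), there are two cases.

- $T$ is homocyclic of rank 2, and $\operatorname{Aut}_{O^2(\mathcal F)}(T)$ has order 3. We call $V=T$ *special*.
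- $T$ has maximal class and order at least 8. Every subgroup $V\le T$ isomorphic to $C_2^2$ or $Q_8$ has an $\mathcal F$-automorphism of order 3. We call these subgroups *special*.

In the second case, fix a cyclic subgroup $X\trianglelefteq D$ of index 2 in $T$, and let $z$ be its involution. Every element of $T\setminus X$ lies in a special subgroup, so is $\mathcal F$-conjugate into $X$.

For special $V$, let $P_V$ be the kernel of the action of $N_D(V)$ on $V/\Phi(V)$. Thus $P_V=D_0$ in the first case and $P_V=VC_D(V)$ in the second.

**Lemma 2.1.**

1. *We have $TP_V=D_0$ and $T\cap P_V=V$. There is $\tau\in\operatorname{Aut}_{\mathcal F}(P_V)$ of order 3, and its fixed subgroup $C(V)$ satisfies $P_V=V\,C(V)$. If $V$ is abelian, then $V\cap C(V)=1$. If $V\cong Q_8$, then $C(V)=C_D(V)$.*
2. *The centric radical subgroups are $D$ and the $P_V$. The group $\operatorname{Out}_{\mathcal F}(P_V)$ is $S_3$ if $P_V<D$, and $C_3$ if $P_V=D$. If $D$ is not a $P_V$, then $\operatorname{Out}_{\mathcal F}(D)=1$.*
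3. *$\mathcal F$-conjugate special subgroups are $D$-conjugate.*

*Proof.* (1) The first two equalities are clear if $V=T$. Otherwise $C_T(V)\le V$, the $T$-class of $V$ is determined by the maximal subgroup $V\Phi(T)$, and $N_T(V)$ acts nontrivially on $V/\Phi(V)$. The equalities then follow by a Frattini argument.

All $\mathcal F$-conjugates of $V$ are special, so these equalities show that $V$ is fully centralized. Its automorphism of order 3 extends to $P_V$ by the extension axiom. In the homocyclic case this uses that $D_0$ centralizes the normal subgroup of order 3 in $\operatorname{Aut}_{\mathcal F}(T)$. An extension of odd order acts trivially on $P_V/V$, and coprime action gives the remaining claims.

(2) Let $R$ be centric radical with $\operatorname{Out}_{\mathcal F}(R)\ne1$, and put $S=R\cap T$. The $\mathcal F$-automorphisms of odd order are trivial on $R/S$, so they act faithfully on $S/\Phi(S)$. Hence the action of $\operatorname{Aut}_{\mathcal F}(R)$ on $S/\Phi(S)$ has image $C_3$ or $S_3$ and kernel $\operatorname{Inn}(R)$.

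It follows that $S$ is special. (If $T$ is abelian, it is normal in $\mathcal F$, so $T\le R$.) Also $R\le P_S$, and $N_{P_S}(R)$ induces inner automorphisms on $R$. Thus $R=P_S$.

Conversely, every $\mathcal F$-conjugate of $P_V$ has the same form. So $P_V$ is centric and fully normalized, and $N_D(P_V)/P_V$ acts faithfully on $V/\Phi(V)$. This gives the stated outer automorphism groups.

(3) Apply Alperin's fusion theorem, noting that $V$ is the only special subgroup of $P_V$. ∎

If $T$ is homocyclic, then $D_0$ is normal and centric in $\mathcal F$. The model theorem gives a group $L$ with Sylow subgroup $D$ and fusion system $\mathcal F$, such that $L/D_0\in\{C_3,S_3\}$ and $O^2(L)=T\rtimes C_3$.

The following remarks hold for any $T\trianglelefteq D$ containing $\operatorname{hyp}(\mathcal F)$.

**(F1)** Let $R$ be fully centralized. Then $C_{\mathcal F}(R)$ is nilpotent if $C_T(R)$ is cyclic. It is also nilpotent if $R\cap T\ne1$ and $T$ is dihedral or abelian of rank 2. Indeed, an odd-order $\mathcal F$-automorphism of a subgroup $S$ acts faithfully on $S\cap T$. In the second situation, a nontrivial one has no nontrivial fixed point there.

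**(F2)** Elements of a cyclic subgroup $X\trianglelefteq D$ are fully centralized. By the Sylow axiom, two of them are $\mathcal F$-conjugate only if they are $D$-conjugate.

## 3. Graded source algebras

Let $(K,\mathcal O,k)$ be a sufficiently large 2-modular system with $k$ algebraically closed. Let $A=iBi$ be a source algebra, and let $e_R$ be the associated block of $C_G(R)$ for $R\le D$. Brauer quotients are written $A(R)$ and $A(u)$. An element of $\mathbb Z_{(2)}$ is called *odd* if it is a unit.

### Standard facts

We use the following results; see [L] and [T].

**(S1)** $A$ is Morita equivalent to $B$, and $A^D$ is local. A character of height $h$ has degree with 2-part $2^h$ on $A$. There is a $D\times D$-stable basis of $A$ whose point stabilizers are graphs of morphisms in $\mathcal F$.

**(S2)** If $R$ is fully centralized, then $e_R$ has defect group $S=C_D(R)$ and fusion system $C_{\mathcal F}(R)$. The algebra $A(R)$ is Morita equivalent to $kC_G(R)e_R$, and the multiplication $A(R)\otimes_{kS}A(R)\to A(R)$ splits as a bimodule map. If $R\le Z(D)$, then $A(R)$ is a source algebra of $e_R$.

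**(S3)** The generalized decomposition numbers are the values $\chi(uf)$, where $f\in A^{\langle u\rangle}$ is an idempotent with $\operatorname{Br}_u(f)$ primitive. Let $z\in Z(D)$, and let $\eta$ have height zero. Then $|D|$ times the $(\chi,\eta)$-entry of the orthogonal projection onto the span of the $z$-columns has valuation $h(\chi)$ [B1, (5H)].

**(S4)** A nilpotent block has source algebra $\operatorname{End}_{\mathcal O}(W)\otimes\mathcal OD$, with $W$ an indecomposable endo-permutation lattice of vertex $D$ [P1]. Every such lattice has odd rank and a unique linear twist of determinant 1. The character $\omega$ of this twist has odd integer values, and $\omega(u)^2=\dim\operatorname{End}(W)(u)$ [T, §52]. In particular, $1/\omega\in\mathbb Z_{(2)}[\omega]$.

**(S5)** In an algebra over $k$ or $\mathcal O$ graded by a 2-group, primitive idempotents of the identity component remain primitive. For a crossed product over $k$, Green's indecomposability theorem holds. Restriction gives a bijection from its simple modules to the orbit sums of simple modules of the identity component.

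### The grading

In this section $T\trianglelefteq D$ is any subgroup containing $\operatorname{hyp}(\mathcal F)$, and $\Gamma=D/T$. By Puig's theorem [P2, Theorem 1.8], there is a $D$-stable subalgebra $H\supseteq Ti$ with
$$A=\bigoplus_{gT\in\Gamma}Hg.$$
The next two lemmas hold for **any** $\Gamma$-grading of $k\otimes A$ in which each $g\in D$ has degree $gT$, with $H$ denoting its identity component.

**Lemma 3.1.** *If $R$ is fully centralized, then $A(R)=\bigoplus_{s\in C_D(R)/C_T(R)}H(R)s$.*

*Proof.* The algebra $A(R)$ is graded by $C_\Gamma(R)$, with identity component $H(R)$. The algebra $H$ has a $D$-stable basis, $H^D$ is local, and $H(D)\ne0$. By uniqueness of Brauer subpairs for such algebras [BP1, Theorem 1.8], $H(R)$ has only one block.

Let $\Sigma$ be generated by the degrees occurring in $A(R)$, and suppose $\Sigma\ne C_D(R)T/T$. Choose a nonzero homomorphism $\epsilon:\Sigma\to\mathbb F_2$ vanishing on $C_D(R)T/T$. Then $\partial(a)=\epsilon(\deg a)a$ is a nonzero derivation. It satisfies $\partial^2=\partial$ and vanishes on $kC_D(R)$.

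By the splitting in (S2), $\partial=[c,-]$ for some $c$. We may replace $c$ by its even part. It is then central in the even subalgebra.

Derivations kill central idempotents. Descending through subgroups of index 2, we see that every central idempotent of the even subalgebra lies in $H(R)$. Its centre is therefore local, and $c$ is a scalar plus a nilpotent element. Thus $\partial$ is nilpotent, a contradiction. ∎

**Lemma 3.2.** *Let $R$ be fully centralized. Let $H'$ be Puig's subalgebra for $C_T(R)$ in an $\mathcal O$-source algebra $A'$ of $e_R$. Then $H(R)$ and $k\otimes H'$ are Morita equivalent, compatibly with the action of $S=C_D(R)$. If $R=1$, the regular modules correspond.*

*Proof.* Put $\mathcal A=A(R)$. Identify $\mathcal A'=k\otimes A'$ with $j\mathcal Aj$ for a source idempotent $j\in\mathcal A^S$. Both algebras are crossed products over $\Sigma=S/C_T(R)$. By (S2), the Morita bimodule $M=\mathcal Aj$ is a summand of the graded bimodule $\mathcal A\otimes_{kS}\mathcal A'$.

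Graded bimodules are precisely the modules induced from the diagonal subalgebra of $\mathcal A\otimes\mathcal A'^{\mathrm{op}}$ (see [M]). By Green's theorem and Krull–Schmidt, $M$ therefore has a grading.

As a left $H(R)$-module, $M$ is a sum of $|\Sigma|$ copies of $M_1$. So $M_1$ is a progenerator, and its opposite endomorphism ring is $\mathcal A'_1=k\otimes H'$. Also $sM_1s^{-1}=M_1$ for $s\in S$. If $R=1$, then $M=\mathcal A$, and Krull–Schmidt gives $M_1\cong\mathcal A_1$. ∎

### Columns

The algebra $K\otimes H$ is semisimple, and $\Gamma$ acts on $\operatorname{Irr}(H)$. Fix $\gamma\in\Gamma$. Extend each $\gamma$-fixed character $\chi$ to a character $\hat\chi$ of the subalgebra with degrees in $\langle\gamma\rangle$. For $u\in\gamma$ and an idempotent $f\in H^{\langle u\rangle}$, put
$$t(u,f)=\bigl(\hat\chi(uf)\bigr)_{\chi\in\operatorname{Irr}(H)^\gamma}.$$

**Lemma 3.3.** *For $u,v\in\gamma$, the Hermitian product $(t(u,f),t(v,f'))$ is:*

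- *$\dim\operatorname{Br}_u(f)H(u)\operatorname{Br}_u(f')$, if $u=v$;*
- *zero, if $u$ and $v$ are not $\mathcal F$-conjugate;*
- *zero, if $u$ is fully centralized and $v$ is $D$-conjugate but not $T$-conjugate to $u$.*

*Proof.* The product is the trace of $h\mapsto uhv^{-1}$ on $fHf'$. This is a permutation module, being a summand of $A$, so the trace counts fixed basis elements. The first two claims follow, using (S1). If $v=gug^{-1}$, then $h\mapsto hg$ identifies the action with conjugation by $u$ on a summand of $Hg$. By Lemma 3.1, $(Hg)(u)=0$ unless $g\in TC_D(u)$. ∎

Suppose that $u$ is fully centralized and $e_u$ is nilpotent. Let $m_u$ be the dimension of the simple $A(u)$-module. It divides the value at $u$ of a character of $A$ of odd degree, so it is odd. By Lemma 3.1 and (S5), $H(u)$ has one simple module and Cartan invariant $|C_T(u)|$. By Lemma 3.3, the column
$$d(u):=t(u,1)/m_u$$
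equals $t(u,f)$ whenever $\operatorname{Br}_u(f)$ is primitive. Its entries are algebraic integers, and its norm $(d(u),d(u))$ is $|C_T(u)|$.

**Lemma 3.4.**

1. *The number of $D$-orbits on $\operatorname{Irr}(H)$ is $\sum_u l(e_u)$, summed over the $\mathcal F$-classes in $T$.*
2. *Let $u_1,\dots,u_r\in\gamma$ be fully centralized and pairwise non-conjugate under $T$. Suppose that any two which are $\mathcal F$-conjugate are $D$-conjugate. Then $|\operatorname{Irr}(H)^\gamma|\ge\sum_j l(e_{u_j})$.*
3. *If $u$ is fully centralized and $e_u$ is nilpotent, then $u$ fixes at most $|C_T(u)|$ irreducible characters of $H$ of odd degree.*

*Proof.* (1) The $D$-invariant trace functions on $K\otimes H$ are the trace functions on $K\otimes A$ supported in degree 1. The generalized decomposition matrix is invertible, so evaluation at the elements $uf$ of (S3) gives coordinates on all trace functions. By (S5) we may take $f\in H$. Projection to degree 1 then retains precisely the coordinates with $u\in T$.

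(2) Columns for distinct $u_j$ are orthogonal. Those for $u_j$ span a space whose dimension is the rank of the Cartan matrix of $H(u_j)$. This rank is at least $l(e_{u_j})$, since summing columns over orbits recovers the Cartan matrix of $A(u_j)$ up to nonzero factors.

(3) If $\chi(1)$ is odd, then $\hat\chi(u)\ne0$. On averaging over Galois conjugates, each nonzero entry contributes at least 1 to the norm of $d(u)$. ∎

**Lemma 3.5.** *Let $\varphi:R\to R'$ be an $\mathcal F$-isomorphism of subgroups of $T$, with $R'$ fully centralized. Let $f\in H^R$ be a primitive local idempotent. There are a primitive local idempotent $f'\in H^{R'}$ and homogeneous elements $a\in f'Af$, $a'\in fAf'$ with*
$$a'a=f,\qquad aa'=f',\qquad ar=\varphi(r)a\quad(r\in R).$$
*If $l(e_{R'})=1$, then $f'$ may be prescribed.*

*Proof.* Conjugate $f$ by an element of $G$ inducing $\varphi$ on Brauer pairs. By (S2) and (S5), the result is conjugate in $(\mathcal OG)^{R'}$ to a suitable $f'$. This gives $a,a'$, possibly inhomogeneous. Their homogeneous components also intertwine. In the local ring $fH^Rf$, some term of $f=\sum_\gamma a'_{\gamma^{-1}}a_\gamma$ is a unit. Use that term, adjusting $a'$ by its inverse. ∎

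### Clifford theory

Each $\chi\in\operatorname{Irr}(H)$ has a Clifford class $[\chi]\in H^2(\Gamma_\chi,K^\times)$. The characters of $A$ over $\chi$ correspond to the irreducible projective characters $\rho$ of $\Gamma_\chi$ with the inverse class. Their degrees are $|\Gamma:\Gamma_\chi|\chi(1)\rho(1)$ [KLN, §2].

Thus all $k^d(B)$ are determined by the $D$-set $\operatorname{Irr}(H)$, the 2-parts $\chi(1)_2$, and the classes $[\chi]$. We call these the *Clifford data*. A height zero character of $A$ restricts to a $D$-fixed irreducible character of $H$ of odd degree.

**Lemma 3.6.**

1. *Let $R\le D$ fix $\chi\in\operatorname{Irr}(H)$, a character $\xi\in\operatorname{Irr}(R\cap T)$, and an idempotent $f\in H$. Suppose that $s\mapsto\chi(sf)$ has odd inner product on $R\cap T$ with $\xi\rho$, for some character $\rho$ of $R$. Then $[\chi]=[\xi]$ on $RT/T$.*
2. *If $T=\operatorname{hyp}(\mathcal F)$, then irreducible characters of $H$ or $T$ of odd degree have trivial class.*
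3. *Let $z\in Z(D)\cap T$, and let $\eta$ be the restriction of a height zero character. Let $\operatorname{pr}$ be the orthogonal projection onto the $D$-fixed part of the span of the $t(z,f)$. Then $|T|\operatorname{pr}(\chi,\eta)$ and $\chi(1)$ have the same valuation. In particular, $\operatorname{pr}(\chi,\eta)\ne0$.*

*Proof.* (1) The corresponding Hom-space is a projective representation of $RT/T$ of odd degree, with class $[\chi][\xi]^{-1}$. This class has 2-power order, so it is trivial.

(2) For $T\le U\le D$, the group $T/[T,U]$ is a direct factor of $U/[T,U]$. This is [KLN, Corollary 2.2], applied to the subsystem of 2-power index on $U$. So linear characters of $T$ extend to their stabilizers. If $\chi(1)$ is odd, then $\chi|_T$ has a $D_\chi$-fixed linear constituent of odd multiplicity, and (1) applies.

(3) Induction maps the $z$-columns of $H$ onto those of $A$, and factors through averaging over $D$. On $D$-fixed vectors it multiplies inner products by $|\Gamma|$. It sends such a vector $v$ to one with entry $v_\chi\tilde\chi(1)/\chi(1)$ at each $\tilde\chi$ over $\chi$. So the projection entry in (S3) is $\tilde\chi(1)\operatorname{pr}(\chi,\eta)/(|\Gamma|\chi(1))$. Apply (S1) and (S3). ∎

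We identify a vector $v$ with $\sum v_\chi\chi$. A *signed character* is $\pm\chi$ with $\chi$ irreducible. The entry of $v$ at a signed character means their inner product.

## 4. The homocyclic case

Let $T=\operatorname{hyp}(\mathcal F)$ be homocyclic. Put $\Omega=\Omega_1(T)$, and choose an involution $z\in\Omega\cap Z(D)$. By (F1), $e_R$ is nilpotent for $1\ne R\le T$.

**Signs.** Fix a primitive local idempotent $j\in H^T$. Lemma 3.5 gives a homogeneous unit $a\in jAj$ inducing $\tau$ on $T$. For large $r$, the element $a^{4^r}$ lies in $H$ and still induces $\tau$. Thus $t(u,j)$ is $\tau$-invariant as a function of $u\in T$.

For $1\ne R\le T$, let $n_R$ be the dimension of the simple $(jAj)(R)$-module. These numbers are $\tau$-invariant. Apply (S4) to $A(z)$. Up to conjugacy, $\operatorname{Br}_z(j)$ corresponds to an indecomposable summand $W_0$ of $W|_T$ with vertex $T$, which is unique up to isomorphism.

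The determinant-one twist of $W_0$ has a $D$-invariant character $\omega_1$ with $\omega_1(u)=\pm n_{\langle u,z\rangle}$. Let $\omega_2,\omega_3$ be its $\tau$-conjugates. The permutation character $\pi$ of $\operatorname{End}(W_0)(\Omega)$ has values $n_{\langle u,\Omega\rangle}^2$. Hence
$$\omega=\omega_1\omega_2\omega_3/\pi$$
is a unit of $\mathbb Z_{(2)}\operatorname{Irr}(T)$, invariant under $D$ and $\tau$. For $u\ne1$, exactly one involution lies in $\langle u\rangle$, so $\omega(u)=\pm n_{\langle u\rangle}$.

Put $\delta(u)=t(u,j)/\omega(u)$ for $u\ne1$. Each $u$ has a fully centralized $\langle\tau\rangle$-conjugate $u'$, and $\delta(u)=\pm d(u')$. By Lemma 3.3, these columns have the same inner products as the corresponding columns of the character table of $T\rtimes C_3$.

**The characters.** For a generalized character $\theta$ of $T$ of degree zero, put
$$I(\theta)=\frac1{|T|}\sum_{u\ne1}\theta(u^{-1})\delta(u).$$
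Its entries lie in $\mathbb Z_{(2)}$, because $u\mapsto\chi(uj)$ is a character. They become algebraic integers on multiplication by $|T|$, so they are integers. The map $I$ is $D$-equivariant and has the same inner products as induction to $T\rtimes C_3$. By Lemma 3.6(3), every character of $H$ occurs in its image.

If $|T|=4$, then $\delta(z)$ has norm 4 and an odd entry. So $H$ has four characters. Call a $D$-fixed one $\chi_\lambda$ and the others $\eta_1,\eta_2,\eta_3$.

Otherwise there are $N=(|T|-1)/3\ge5$ orbits of $\tau$ on the nontrivial characters $\lambda$ of $T$. The usual argument with vectors of norm 2 gives unique orthonormal signed characters $\chi_\lambda$, one for each orbit, with $I(\lambda-\mu)=\chi_\lambda-\chi_\mu$.

Write $I(1-\lambda)=\rho-\chi_\lambda$. Then $\rho$ has the same entry $c$ at every $\chi_\mu$, and
$$(c-1)^2+(N-1)c^2\le4.$$
If $c\ne0$, then $N=5$ and $H$ has just five characters. This is impossible, since the image of $I$ has rank 5 and is orthogonal to the degree vector. So $c=0$, and $\rho=\eta_1+\eta_2+\eta_3$ for three further signed characters.

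In both cases all entries of $\delta(z)$ are odd, so all degrees are odd. By Lemma 3.4(1) and Brauer's permutation lemma, $l(B)$ is the number of $D$-orbits on the three $\eta_i$. In particular, $l(B)\ge2$ for every block considered in this section.

**The action of $D$.** Let $c\in C(T)$ and put $r=(|C_T(c)|-1)/3$. Then $c$ fixes $r$ of the $\chi_\lambda$. The coset $cT$ consists of $r+1$ classes under $T\rtimes C_3$. Since $L=(T\rtimes C_3)D$, they have representatives as in Lemma 3.4(2).

The block $e_c$ is not nilpotent, and its hyperfocal subgroup embeds in $T$. So $l(e_c)\ge2$, and $c$ fixes at least $r+2$ characters. It follows that $D_0$ fixes every $\eta_i$.

Now let $u\in D\setminus D_0$. By Lemma 2.1 its $\mathcal F$-conjugates are $D$-conjugates, so it is fully centralized. Also $C_T(u)$ is cyclic. As $u$ inverts $\tau|_T$, it fixes $|C_T(u)|-1$ of the $\chi_\lambda$. By Lemma 3.4(3), it fixes only one $\eta_i$.

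Thus $H$ and $T\rtimes C_3\trianglelefteq L$ have the same Clifford data, with all classes trivial by the argument of Lemma 3.6(2). For $|T|=4$, these are also the data of $T\trianglelefteq D$. This proves Theorem A for abelian $T$.

## 5. Exceptional characters in maximal class

Let $T\trianglelefteq D$ contain $\operatorname{hyp}(\mathcal F)$, have maximal class, and have order at least 8. Let $X=\langle x\rangle$ and $z$ be as in §2. Put $Z=1$ if $T$ is dihedral, and $Z=\langle z\rangle$ otherwise. For $u\in X\setminus Z$, the block $e_u$ is nilpotent.

In §§6–7 we construct a character $\omega$ of $D$ with odd integer values, and $D$-equivariant columns $\delta(u)$ of algebraic integers for $1\ne u\in X$, with these properties:

- **(a)** $\delta(u)=t(u,1)/\omega(u)=\pm d(u)$ for $u\notin Z$.
- **(b)** The $\delta(u)$ have the same inner products as the corresponding columns of the character table of $T$.
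- **(c)** Each function $u\mapsto\omega(u)\delta_\chi(u)$ extends to a generalized character of $X$.

Assume them in this section. Let $\lambda_0\in\operatorname{Irr}(X)$ have order 2. For $\lambda^2\ne1$, let $\lambda'$ be the other $T$-conjugate of $\lambda$.

**Lemma 5.1.** *Exactly four irreducible characters of $H$ have odd degree, and one of the following holds.*

*Standard case. There are orthonormal signed characters $\eta_1,\dots,\eta_4$ of odd degree and $\chi_\lambda=\chi_{\lambda'}$ (for $\lambda^2\ne1$), such that*
$$\delta_{\eta_1}=\delta_{\eta_2}=1,\qquad\delta_{\eta_3}=\delta_{\eta_4}=\lambda_0,\qquad\delta_{\chi_\lambda}=\lambda+\lambda'.$$
*All remaining characters, called extra, have $\delta_\chi=0$. The group $D$ preserves the pairs $\{\eta_1,\eta_2\}$ and $\{\eta_3,\eta_4\}$, and $\lambda\mapsto\chi_\lambda$ is equivariant.*

*Exceptional case. We have $|T|=16$, and exactly five characters have $\delta_\chi\ne0$, including those of odd degree. On these five, a vector orthogonal to all $\delta(u)$ has entries $(s,s,s,3s,2s)$, up to signs and order.*

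*Proof.* For a generalized character $\theta$ of $X$ of degree zero, put
$$I(\theta)=\frac1{|X|}\sum_{u\ne1}\theta(u^{-1})\delta(u).$$
As in §4, this is integral and equivariant, and has the inner products of $\operatorname{Ind}_X^T$. Put $w_\lambda=I(1-\lambda)$. Then $\delta(u)=-\sum_\lambda\lambda(u)w_\lambda$.

Modulo $J(\mathcal O)$ we have $\chi(1)\equiv\delta_\chi(x)\equiv(w_{\lambda_0})_\chi$. Some degree is odd, and $w_{\lambda_0}$ has norm 4. So it has four entries $\pm1$, exactly at the characters of odd degree.

There are $N=|T|/4-1$ distinct vectors $w_\lambda$ with $\lambda^2\ne1$. They have norm 3, and inner product 2 with one another and with $w_{\lambda_0}$. Each therefore consists of two terms of $w_{\lambda_0}$ and one outside term.

If the pair of terms is always the same, we can write
$$w_{\lambda_0}=\eta_1+\eta_2-\eta_3-\eta_4,\qquad w_\lambda=\eta_1+\eta_2-\chi_\lambda.$$
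This is the standard case. Otherwise all the outside terms agree, and the pairs are distinct and pairwise intersecting. Then $N=3$, and the pairs form a star or a triangle. Solving the four orthogonality equations gives the exceptional case. ∎

In the standard case, write $v_i$ and $v_\lambda$ for the entries of $v$ at $\eta_i$ and $\chi_\lambda$. Orthogonality to all $\delta(u)$ means
$$v_1+v_2=v_3+v_4=v_\lambda\quad\text{for all }\lambda\text{ with }\lambda^2\neq 1.\tag{1}$$
Since some character of odd degree is $D$-fixed, $D$ fixes at least one of the two pairs pointwise.

**Lemma 5.2.** *In the standard case, if $T=\operatorname{hyp}(\mathcal F)\not\cong Q_8$, then $[\chi_\lambda]=[\operatorname{Ind}_X^T\lambda]=[\lambda]$.*

*Proof.* Put $R=D_\lambda$. Then $R\cap T=X$, and $RT$ is the stabilizer of $\chi_\lambda$. We have $[\lambda]=[\operatorname{Ind}\lambda]=[\lambda']$, which gives $[\lambda]^2=1$. If $\theta$ vanishes on $Z$, then $I(\theta)_\chi=(\chi,\theta/\omega)_X$.

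If $\lambda$ has order at least 8, take $\theta=\lambda-\lambda^5$. One of $(\chi_\lambda,\lambda/\omega)_X$ and $(\chi_\lambda,\lambda^5/\omega)_X$ is odd, and Lemma 3.6(1) applies.

If $\lambda$ has order 4, take $\theta=\lambda-1$. The virtual character $I(\theta)=\chi_\lambda-\eta_1-\eta_2$ vanishes on $Z$ by Lemma 3.3. Its restriction to $X$ is therefore $\omega(\lambda+\lambda'-2)$.

We are done if $(\chi_\lambda,\lambda/\omega)_X$ is odd. Otherwise both $(\chi_\lambda,1/\omega)_X$ and $(\eta_1+\eta_2,\lambda/\omega)_X$ are odd. The first gives $[\chi_\lambda]=1$. The second shows that $R$ fixes $\eta_1$ and $\eta_2$, and then $[\lambda]=1$ by Lemma 3.6(1),(2). ∎

## 6. The dihedral case

Let $T\trianglelefteq D$ be dihedral of order at least 8, with $1\ne\operatorname{hyp}(\mathcal F)\le T$. The block $e_z$ is nilpotent. Let $\omega$ be its character from (S4).

For $1\ne u\in X$ we have $A(u)=A(z)(u)$, so $\omega(u)=\pm m_u$. Thus $\delta(u)=t(u,1)/\omega(u)$ satisfies (a)–(c), by (F2) and Lemma 3.3. By Lemma 3.6(3), no entry of $\delta(z)$ vanishes.

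### Proof of Theorem A for dihedral $T$

Assume $T=\operatorname{hyp}(\mathcal F)$, and use induction on $|D|$. Let $X_4\le X$ have order 4, and let $V\le T$ be a four-group.

Suppose $u\in D$ centralizes $X_4$. A morphism taking $u$ to a fully centralized conjugate extends to $\langle u,X_4\rangle$. It preserves $X_4$, so it lies in the nilpotent system $C_{\mathcal F}(z)$. Hence $u$ is fully centralized, and two such elements are $\mathcal F$-conjugate only if they are $D$-conjugate.

Since $P_V=V\times C(V)$, the group $\langle\tau\rangle$ is normal in $\operatorname{Aut}_{\mathcal F}(P_V)$. Thus $X_4$ normalizes $C(V)$, and $[X_4,C(V)]\le T\cap C(V)=1$.

Let $1\ne c\in C(V)$. The block $e_c$ dominates a block of $C_G(c)/\langle c\rangle$ with smaller defect group, dihedral hyperfocal subgroup, and the same number of simple modules. By induction or §4, $l(e_c)\ge2$.

The coset $cT$ contains $|\operatorname{Irr}(T)^c|$ classes under $T$. As $c$ acts on $X$ by an exponent congruent to 1 modulo 4, exactly two of these classes lie outside $cX$. Applying Lemma 3.4(2) to the classes in $cX$ gives
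$$|\operatorname{Irr}(H)^c|\ge|\operatorname{Irr}(T)^c|-1.\tag{2}$$

Suppose the exceptional case occurs. The degree vector and the four distinct $\delta(u)$ then form a basis, permuted by $D$ like the $T$-classes in $X$. Hence $l(B)=1$ by Lemma 3.4(1). Also, any $c$ as above fixes exactly $|\operatorname{Irr}(T)^c|-2$ characters, contradicting (2). Thus $C(V)=1$ and $C_D(V)=V$, so $D$ is dihedral or semidihedral. But non-nilpotent blocks with these defect groups have $l(B)\ge2$ [B2], [O].

So the standard case holds, without extra characters. By (2), $D_0$ fixes all four $\eta_i$. If $D\ne D_0$, choose $u\in D\setminus D_0$ inverting $X_4$. It is fully centralized by Lemma 2.1, and $C_T(u)=\langle z\rangle$. By Lemma 3.4(3), it fixes only two $\eta_i$. Hence $D$ permutes the $\eta_i$ as it permutes the linear characters of $T$.

Lemma 3.6(3) gives $\chi_\lambda(1)_2=2$. By Lemmas 3.6(2) and 5.2, $H$ and $T$ have the same Clifford data. Therefore $k^d(B)=k^d(D)$. By Lemma 3.4(1), $l(B)$ is one less than the number of orbits on the $\eta_i$, as required. ∎

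### The lattice of projective characters

For §7, we need more information when $T$ is dihedral of order at least 4 and $1\ne T_0=\operatorname{hyp}(\mathcal F)\le T$. Since $T_0$ is normal and noncyclic, $|T:T_0|\le2$.

If $|T|=4$, put $X=\langle z\rangle$ with $z\in Z(D)$, and take $\omega$ from $e_z$. Choose signs so that $\delta(z)=\eta_1+\eta_2-\eta_3-\eta_4$, with $\eta_1,\eta_2$ fixed by $D$. There are no $\chi_\lambda$ in this notation.

If $T\ne T_0$, the Clifford data for $T_0$ give $|\operatorname{Irr}(H)|=|\operatorname{Irr}(T)|$. So the standard case holds. Twisting by the sign character of $T/T_0$ commutes with $D$, preserves reduction modulo 2, and multiplies each $\delta_\chi$ by $\lambda_0$. Label the characters so that it sends $\eta_1$ to $\eta_3$. Then $D$ fixes all $\eta_i$. Also $l(B)=2$, since $T$ acts nontrivially on $T_0/\Phi(T_0)$.

In every case, restriction to $X$ gives
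$$\eta_i(1)\equiv\omega(1),\qquad\chi_\lambda(1)\equiv2\omega(1)\pmod{|X|},\tag{3}$$
since a generalized character vanishing off the identity has degree divisible by $|X|$. Both (1) and (3) are symmetric in the two pairs. When using them, we may therefore assume that $D$ fixes $\eta_1$ and $\eta_2$.

Let $\Lambda$ be the lattice of integral vectors satisfying (1), and also $v_1=v_3$ if $T\ne T_0$. Write its elements as $(v_1,v_2,v_3,v_4;v_\lambda)$. Let $\Pi\subseteq\Lambda$ be spanned by the columns $t(1,f)$. Its inner product is the Cartan form of $H$.

**Lemma 6.1.** *$\Pi$ has odd index in $\Lambda$ and contains $\Lambda^D$.*

*Proof.* The decomposition map factors through $\Lambda^*\to G_0(k\otimes H)$, and $\Pi$ is the image of the dual map. The lattice $\Lambda^*$ has basis $\eta_1,\eta_3,\eta_4$ if $T=T_0$, and basis $\eta_1,\eta_2$ otherwise. So both $\Lambda^*$ and $G_0(k\otimes H)$ are permutation lattices with $l(B)$ orbits.

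By (S5) and surjectivity of the decomposition map of $B$, the map on $D$-fixed sublattices is onto. It is therefore an isomorphism. Modulo 2, the map is thus injective on fixed vectors, and hence injective, as $D$ is a 2-group. This proves that the index is odd.

Given $v\in\Lambda^D$, the same isomorphism provides $v'\in\Pi$ agreeing with $v$ on $(\Lambda^*)^D$. Then $|D|v=\sum_{g\in D}gv'\in\Pi$, so $v\in\Pi$. ∎

If $|T|\ge8$, the vector $(1,0,1,0;1)$ has odd norm. If $T=T_0$, it and $(1,0,0,1;1)$ have a Gram matrix of odd determinant. Consequently:

**(P)** For $|T|\ge8$, the Cartan form of $H$ takes an odd value on some pair $(v,v)$. If also $T=T_0$, it has rank 2 modulo 2.

## 7. The quaternion and semidihedral cases

Let $T=\operatorname{hyp}(\mathcal F)$ be generalized quaternion or semidihedral. In the semidihedral case $D=D_0$. Bars denote quotients by $Z=\langle z\rangle$.

The block $e_z$ dominates a block $\bar B$ with defect group $\bar D$ and fusion system $\bar{\mathcal F}=C_{\mathcal F}(z)/Z$. Its hyperfocal subgroup is generated by the images of the subgroups $Q_8$ of $T$. This is $\bar T$ in the quaternion case, and has index 2 in $\bar T$ in the semidihedral case.

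Apply §6 to $\bar B$ and $\bar T$, obtaining $\bar H$, $\Pi\subseteq\Lambda$ and $\omega$. Inflate $\omega$ to $D$.

### 7.1. The columns at $z$

The algebra $A(z)/(z-1)$ is a source algebra of $k\otimes\bar B$ [P3]. It is graded, with identity component $H^\flat=H(z)/(z-1)$. Lemma 3.2 identifies the projective modules of $H^\flat$ with those of $k\otimes\bar H$. So each idempotent $f\in H^Z$ determines a vector $v(f)\in\Pi$, and $v(1)$ is the degree vector of $\bar H$.

Since $H(z)$ is free over the central subalgebra $kZ$, its Cartan matrix is twice that of $H^\flat$. By Lemmas 3.3 and 6.1, the rule $v(f)\mapsto t(z,f)$ extends to an equivariant linear map
$$\Psi:\Lambda\longrightarrow\mathbb Z_{(2)}\operatorname{Irr}(H).$$
It doubles inner products and is integral on $\Pi\supseteq\Lambda^D$. Its image is orthogonal to the degree vector and to all $d(u)$ with $u\in X\setminus Z$. In particular:

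**(†)** No irreducible character lies in the rational span of $\Psi(\Lambda)$.

We also need a lifting property.

**(L)** If $Z\le R\le D$, every primitive idempotent of $H(R)$ has primitive image in $H^\flat(\bar R)$.

To see this, choose a basis of $H(z)$ stable under conjugation by $R$ and multiplication by $Z$. A basis of $H^\flat(\bar R)$ is given by the $Z$-orbits of those elements $b$ satisfying $rbr^{-1}=\mu(r)b$ for some $\mu\in\operatorname{Hom}(\bar R,Z)$. Any element with this transformation rule maps into the span of the basis elements of type $\mu$, because the other coefficients cancel in pairs. So this defines a grading by $\operatorname{Hom}(\bar R,Z)$, with identity component $H(R)/(z-1)$. Now (L) follows from (S5).

Taking $R=\langle u\rangle$ and counting primitive idempotents gives $m_u=m_{\bar u}$ for $u\in X\setminus Z$. Thus $\omega(u)=\pm m_u$. Define $\delta(u)$ by (a) for these $u$, and put
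$$\delta(z)=\mathbf g:=\Psi(1,1,1,1;2).$$
This has norm $|T|$, so (b) holds. By (3), $v(1)-\omega(z)(1,1,1,1;2)$ lies in $|\bar X|\Lambda^D$. Hence
$$\chi(z)\equiv\omega(z)\mathbf g_\chi\pmod{|X|/2}.$$
Adding a multiple of $\operatorname{Ind}_Z^X1$ to $\chi|_X$ now proves (c).

### 7.2. The extra characters

In the quaternion case put
$$\mathbf a=\Psi(1,-1,0,0;0),\qquad\mathbf b=\Psi(0,0,1,-1;0).$$
These are orthogonal of norm 4. In the semidihedral case put $\mathbf a=\Psi(1,-1,1,-1;0)$, of norm 8, and $\mathbf b=0$.

Both vectors are orthogonal to all $\delta(u)$, and $\mathbf a+\mathbf b\equiv\mathbf g\pmod2$. The vector $\mathbf a$ is integral and $D$-fixed. So is $\mathbf b$ if $D=D_0$. Otherwise the elements of $D\setminus D_0$ negate $\mathbf b$.

At a $D$-fixed character of odd degree, $\mathbf g$ is odd. Hence one of $\mathbf a,\mathbf b$ is integral and odd there. In the exceptional case its norm would be at least 16. So the standard case holds, and $\mathbf g$ is odd exactly at the $\eta_i$.

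By Lemma 3.6(3), every extra character occurs in $\mathbf a$, or occurs in $\mathbf b$ with $D=D_0$.

**Semidihedral $T$.** The vector $\mathbf a$ has entries $\pm1$ at the $\eta_i$ and one further entry $\pm2$. There are at least three $\chi_\lambda$, so (1) forces that entry to be at an extra character. This is the only extra character. Since $\mathbf a$ has opposite entries on each pair, $D$ fixes every $\eta_i$.

**Quaternion $T$, with $D=D_0$.** By (†), each of $\mathbf a,\mathbf b$ has four entries $\pm1$. Each involves two of the $\eta_i$, and they share two other characters.

Suppose a shared character is a $\chi_\lambda$. Then (1) forces $T\cong Q_8$. After changing the signs of $\mathbf a$ and $\mathbf b$, relation (1) and orthogonality give $\mathbf a+\mathbf b=\sum\eta_i+2\chi_\lambda$. Since $\mathbf g=\sum\eta_i-2\chi_\lambda$, this contradicts (†).

Thus there are two extra characters. Each of $\mathbf a,\mathbf b$ has opposite nonzero entries on one pair of the $\eta_i$. As $D$ fixes both vectors, it fixes every $\eta_i$ and both extra characters.

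**Quaternion $T$, with $D\ne D_0$.** On a pointwise fixed pair of the $\eta_i$, the vector $\mathbf b$ vanishes, so $\mathbf a$ has entries $\pm1$. By (1), $\mathbf a$ vanishes at all $\chi_\lambda$ and has opposite entries on each pair.

If $\mathbf a$ were nonzero on the other pair, then $D$ would fix all $\eta_i$, and there would be no extra characters. Then (1) would give $\mathbf b=0$. So $\mathbf a$ vanishes on that pair, and there are two extra characters.

Now $\mathbf b$ is odd on that pair and on both extra characters. Hence every element of $D\setminus D_0$ interchanges the two members of that pair, and also interchanges the extra characters.

**Conclusions.** In every case, $D$ permutes the $\eta_i$ like the linear characters of $T$, and each extra character has stabilizer $D_0$. In Lemma 3.6(3), the projection entry is $\pm2/|T|$ at $\chi_\lambda$ and $\pm1/4$ at an extra character. Thus
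$$\chi_\lambda(1)_2=2,\qquad\chi(1)_2=|T|/4\quad(\chi\text{ extra}).\tag{4}$$

By Lemma 3.4(1), $l(B)$ is the number of orbits on the $\eta_i$ and the extra characters, minus $l(\bar B)$. In the three cases this is $4+1-2=3$, $4+2-3=3$ and $3+1-2=2$, respectively.

Suppose $T\cong Q_8$. By Lemma 3.5, the three characters of even degree vanish on every element of order 4. By (4), their restrictions to $T$ contain $\theta_T$ with odd multiplicity. By Lemma 3.6(1), they have the class of $\theta_T$ on their stabilizers. This proves Theorem A for $T\cong Q_8$.

### 7.3. The remaining Clifford classes

Assume $|T|\ge16$. By Lemma 5.2, the non-extra characters contribute $k^d(D)$ to $k^d(B)$.

For $Q_8\cong V\le T$, put $C=C_D(V)$. Then $C/Z\cong\Gamma_0:=D_0/T$. Let $\alpha_V\in H^2(\Gamma_0,K^\times)$ be the Clifford class of the nontrivial character of $Z\trianglelefteq C$. It is also the class of $\theta_V$ in $VC$.

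By (4), an orbit of extra characters with class $\alpha_V$ contributes $k^d(VC\mid\theta_V)$. Indeed, on both sides a projective character $\rho$ of $\Gamma_0$ gives a character with $2^d=4|\Gamma_0|/\rho(1)$. So it remains to match the orbits of extra characters with the $D$-classes of $V$, preserving Clifford classes.

**Step 1: parity.** For $v\in\Lambda$, put $p=v_1-v_2$, $q=v_3-v_4$ and $s=v_1+v_2$. Then
$$\Psi(v)=\tfrac12(p\mathbf a+q\mathbf b+s\mathbf g),\qquad(v,v')=\tfrac12(pp'+qq')+\tfrac{|\bar T|}4ss'.$$
Thus $(v,v)$ is odd if and only if $\Psi(v)$ is odd at exactly one extra character. If $T$ is quaternion and $D=D_0$, we also have
$$(v,v')\equiv\sum_{\chi\text{ extra}}\Psi(v)_\chi\Psi(v')_\chi\pmod2.\tag{5}$$

Let $\Pi_V$ be spanned by the $v(f)$ for idempotents $f\in H^C$.

**Step 2: $\Pi_V$ contains a vector of odd norm.** A morphism taking $\bar C$ to a fully centralized conjugate extends to $\bar V\bar C$ and lifts to $VC$. By Lemma 2.1, the image of $C$ is $D$-conjugate to $C$. Hence $\bar C$ is fully centralized.

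The group $C$ centralizes $V\cap X$, so it acts on $X$ by exponents congruent to 1 modulo 4. Thus $T_V=C_{\bar T}(\bar C)$ is dihedral of order at least 8. By Lemma 2.1, the hyperfocal subgroup of $C_{\bar{\mathcal F}}(\bar C)$ contains $\bar V$.

For idempotents $f,f'\in H^C$ we have
$$(v(f),v(f'))=\dim fH^\flat f'\equiv\dim(fH^\flat f')(\bar C)\pmod2.$$
By (L), these idempotents account for all projective indecomposable $H^\flat(\bar C)$-modules. Lemma 3.2 and (P) therefore give a vector of odd norm. They also show that the form on $\Pi_V$ has rank 2 modulo 2 if $\operatorname{hyp}(C_{\bar{\mathcal F}}(\bar C))=T_V$.

**Step 3: if $v\in\Pi_V$ has odd norm, the extra character at which $\Psi(v)$ is odd has class $\alpha_V$.**

Write $v=\sum n_fv(f)$, and put
$$w^\pm(f)=\tfrac12\bigl(t(1,f)\pm t(z,f)\bigr),\qquad w^\pm=\sum n_fw^\pm(f).$$
The entries of $w^\pm(f)$ are dimensions of eigenspaces of $z$, and $\Psi(v)=w^+-w^-$. Let $\chi$ be $C$-fixed. By Lemma 3.6(1), its class on $\Gamma_0$ is trivial if $w^+_\chi$ is odd, and is $\alpha_V$ if $w^-_\chi$ is odd.

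This proves the claim when $\alpha_V=1$. Assume now that $\alpha_V\ne1$. In particular, $C$ does not split over $Z$.

Choose a basis of $fHf$ stable under $\{(c,c')\in C\times C:cZ=c'Z\}$. Its $Z\times Z$-orbits are regular or have diagonal stabilizer. Each orbit contributes one dimension to the subspace on which both copies of $z$ act as $-1$. So the number of orbits is $\sum_\chi w^-(f)_\chi^2$.

The nonregular orbits number $\dim fH^\flat f=(v(f),v(f))$. No regular orbit is fixed by $\Gamma_0$, since a point stabilizer in such an orbit would project to a complement of $Z$ in $C$. So the number of regular orbits is even, and
$$\sum_\chi w^-_\chi\equiv\sum_fn_f(v(f),v(f))\equiv(v,v)\equiv1\pmod2.$$

The non-extra characters contribute an even number to this sum:

- The $\chi_\lambda$ with $\lambda$ faithful number $|X|/4$, which is even. The entries of $w^-$ at them agree, since $w^-$ is orthogonal to $I(\lambda-\mu)$ for faithful $\lambda,\mu$.
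- Among the others, those not fixed by $C$ lie in orbits of even length, on which $w^-$ is constant.
- The remaining ones have trivial class on $\Gamma_0$, so their entries are even. For the $\eta_i$, use Lemma 3.6(2). If $C$ fixes $\chi_\lambda$, it fixes $\lambda$, because its exponents are 1 modulo 4. When $\lambda(z)=1$, the character $\lambda$ extends to $XC$ trivially on $C$, and Lemma 5.2 applies.

Hence some extra $\chi$ has $w^-_\chi$ odd. Its class is $\alpha_V\ne1$, so $w^+_\chi$ is even and $\Psi(v)_\chi$ is odd. This proves the claim.

**Step 4: matching.** If $T$ is semidihedral or $D\ne D_0$, there is one class of $V$ and one orbit of extra characters. Steps 2 and 3 finish the proof.

Otherwise let $V_1,V_2$ represent the two classes, and put $C_i=C_D(V_i)$. Choose $v^{(i)}\in\Pi_{V_i}$ of odd norm. If they select different extra characters in Step 3, we are done.

If they select the same character, then $(v^{(1)},v^{(2)})$ is odd by (5). So $\dim f_1H^\flat f_2$ is odd for some idempotents $f_i\in H^{C_i}$. This space is a permutation module for the graph of the isomorphism $\bar C_1\cong\Gamma_0\cong\bar C_2$. It therefore has a fixed basis element. By (S1), $\bar C_1$ and $\bar C_2$ are $\bar{\mathcal F}$-conjugate.

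Extend an $\bar{\mathcal F}$-isomorphism $\bar C_2\to\bar C_1$ to $\bar V_2\bar C_2$. We see that $\operatorname{hyp}(C_{\bar{\mathcal F}}(\bar C_1))$ contains $\bar V_1$ and an $\bar{\mathcal F}$-conjugate of $\bar V_2$. These four-groups are not conjugate in $T_{V_1}$, by Lemma 2.1(3). So this hyperfocal subgroup is all of $T_{V_1}$.

By Step 2 and (5), the two extra coordinates now map $\Pi_{V_1}$ onto $\mathbb F_2^2$. By Step 3, both extra characters have class $\alpha_{V_1}$. One of them also has class $\alpha_{V_2}$, so the required matching exists. This completes the proof of Theorem A. ∎

## 8. Proofs of the corollaries

*Proof of Corollary B.* We use Robinson's conjecture in the form [K, Conjecture 6.5]. It asserts that $k^d(B)=\sum_R\mathbf w(R,d)$, summed over the classes of centric radical subgroups. Here the Külshammer–Puig classes are trivial, by Lemma 2.1(2). Thus
$$\mathbf w(R,d)=\sum_{(\sigma,\mu)}(-1)^{|\sigma|}\,\mathrm z\bigl(\operatorname{Out}_{\mathcal F}(R)_{\sigma,\mu}\bigr).$$
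The sum is over orbits of pairs consisting of a chain $\sigma$ of 2-subgroups of $\operatorname{Out}_{\mathcal F}(R)$ starting at 1, and a character $\mu\in\operatorname{Irr}(R)$ of defect $d$. The function $\mathrm z$ counts blocks of defect zero.

If $\operatorname{Out}_{\mathcal F}(D)=1$, then $\mathbf w(D,d)=k^d(D)$. For $P_V$, let $x_d$ be the number of $\tau$-fixed characters of defect $d$, and let $y_d$ be the number of $\tau$-orbits of length 3 on characters of that defect.

If $P_V=D$, its weight is $3x_d+y_d=k^d(D)+2(x_d-y_d)$. Otherwise let $n_j$ count the $S_3$-orbits of length $j$. The two classes of chains give
$$\mathbf w(P_V,d)=(n_1+3n_2+n_6)-(n_2+n_3+3n_6)=x_d-y_d.$$

For a four-group $V$, we have $P_V=V\times C(V)$, so $x_d=y_d$. For $V\cong Q_8$, the characters trivial on $Z(V)$ cancel in the same way, leaving $x_d-y_d=k^d(P_V\mid\theta_V)$. This agrees with parts (1) and (2) of Theorem A.

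In part (3), use Clifford theory over $D_0$. If $L/D_0\cong C_3$, then $k^d(L)=3x_d+y_d$. If $L/D_0\cong S_3$, orbits of lengths $1,2,3,6$ give respectively $1,3,0,1$ characters of $L$ and $0,1,1,3$ characters of $D$ of unchanged defect. They give equally many characters of $L$ and $D$ of defect one larger. So $k^d(L)-k^d(D)=x_d-y_d$, as required.

By Lemma 2.1, the number of Alperin weights is 3 if $D=D_0$, and 2 otherwise. This equals $l(B)$. In every case $|\operatorname{Irr}(H)|\le|T|$, so $k(B)\le|\Gamma||T|=|D|$. Finally, all irreducible characters of $H$ have odd degree exactly when $T$ is abelian, which is the conjecture of [KLN]. ∎

*Proof of Corollary C.* We adapt [S1, §2]. Let $\langle x\rangle$ be the cyclic maximal subgroup of $D_{2^n}$, with involution $z$. Every centric subgroup has the form $R=R_0\times Y$.

The group $\operatorname{Aut}(Y)$ is a 2-group. If $R_0$ is nonabelian, an automorphism of $R$ of odd order is trivial on $R/Z(R)$, on $Z(R)/\langle z\rangle\cong Y$, and on $\langle z\rangle$. So $\operatorname{Aut}(R)$ is a 2-group. If $R_0=\langle x\rangle$, then $D$ centralizes $\Omega_1(R)$, so $R$ is not radical.

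Thus an essential subgroup has $R_0\cong C_2^2$, and there are at most two classes. The group $\operatorname{Aut}_{\mathcal F}(R)$ embeds in $\operatorname{GL}_3(2)$ and has a Sylow 2-subgroup of order 2, so it is $S_3$. It is generated by two involutions, each having commutator of order 2 with $R$. Hence $[R,O^2(\operatorname{Aut}_{\mathcal F}(R))]=\langle z,w\rangle$ for an involution $w$ inverting $x$.

By Alperin's fusion theorem, $T$ is the normal closure of these four-groups. With zero, one or two essential classes, it is respectively trivial, $\langle x^2,w\rangle\cong D_{2^{n-1}}$, or $\langle x^2,w_1,w_2\rangle\cong D_{2^n}$. In the second case $D\ne D_0$, and in the third $D=D_0$. Apply [BP2] and Theorem A(1). ∎
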